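\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\PP{\mathbf{P}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\q{\mathfrak{q}}
\def\n{\mathfrak{n}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fk{\mathfrak{k}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{The quantum integrability of Toda lattices and $R$-matrix systems on coadjoint orbits}
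\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quantum Toda lattices of a simple Lie algebra, open or periodic, are completely integrable on every coadjoint orbit. The same holds on the regular orbits for every algebraic solution of the modified classical Yang-Baxter equation on an arbitrary algebraic Lie algebra. The integrals are quotients of differential operators in general, and differential operators when the representation is induced from a unipotent group. These results come from one theorem: quantum integrability survives the passage to radial parts with respect to a connected solvable group, even when the given integrals are not invariant under the group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible unitary representation of the group of real unipotent upper triangular $n\times n$ matrices. It can be realized in some $L^2(\R^k)$, where the $\pi(E_{ij})$ are differential operators with polynomial coefficients. The \emph{quantum Toda lattice associated with $\mathfrak{sl}_n$ and $\pi$} is the operator
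\begin{equation}\label{intro}
\mathbf{H}_\pi=-\sum_{i=1}^n\frac{\partial^2}{\partial q_i^2}-2\sum_{i<j}e^{2(q_i-q_j)}\pi(E_{ij})^2 .
\end{equation}
Once the center of mass is removed, it involves $n-1+k$ variables. The Casimir elements of $\mathfrak{sl}_n$ provide $n-1$ commuting operators. This is enough when $\pi$ is a character, which is the case of the usual Toda lattice. For generic $\pi$, however, $k=\lfloor (n-1)^2/4\rfloor$, and most of the integrals are missing.

This shortage is a general feature of the Adler-Kostant-Symes method and of the $R$-matrix method. They produce commuting Hamiltonians on every coadjoint orbit of a certain group $B$, but in general too few of them. In classical mechanics, supplementary integrals were found by Deift, Li, Nanda and Tomei \cite{DLNT} and by Gekhtman and Shapiro \cite{GS} for the generic Toda orbits, by Damianou, Sabourin and Vanhaecke \cite{DSV} for some intermediate ones, and by Ben Abdeljelil \cite{BA} for the $2$-Toda lattice. Superintegrability results are given in \cite{RS,Li}.

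In quantum mechanics, the commuting Hamiltonians are due to Kostant \cite{Ko79} and Semenov-Tian-Shansky \cite{STS}. Integrability is known for the usual open and periodic lattices \cite{Ko79,GW,Et}, where no supplementary integral is needed. The work closest to ours is that of Talalaev \cite{Ta}, who quantized the integrals of \cite{DLNT}, for the generic orbits in the case of $\mathfrak{gl}_n$, as quotients of elements of the enveloping algebra.

Our purpose is to prove that the supplementary quantum integrals exist in general. A commuting family of differential operators in $d$ variables is called \emph{integrable} if it lies in a commutative algebra of differential operators which contains $d$ elements with algebraically independent principal symbols. It is called \emph{rationally integrable} if this holds when quotients of differential operators are allowed. We consider an algebraic group $B$, with Lie algebra $\fb$, and the algebra $\cZ\subset U(\fb)$ of quantum Hamiltonians, in three cases which are made precise in Section \ref{sec-def}.
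\begin{itemize}
\item[(R)] \emph{$R$-matrix systems.} Here $\fb=\g_R$, where $\g$ is any algebraic Lie algebra and $R$ is any algebraic solution of the modified classical Yang-Baxter equation.
\item[(T)] \emph{Open Toda lattices.} Here $\fb$ is a Borel subalgebra of a semisimple Lie algebra (Kostant form), or the complexified solvable Iwasawa subalgebra of a real semisimple Lie algebra (symmetric form).
\item[(P)] \emph{Periodic Toda lattices.} Here $\fb^*$ consists of the Laurent polynomials with values in a simple Lie algebra, with poles of arbitrary bounded orders.
\end{itemize}

\noindent{\bf Theorem}
{\it In each of these cases, let $H\subset B$ be a closed connected solvable subgroup and $f$ a character of its Lie algebra. In the representation induced from $(H,f)$, the family $\cZ$ is rationally integrable. It is integrable if $H$ is unipotent.

In particular, the quantum system is rationally integrable on every coadjoint orbit when $B$ is solvable, as it is in the cases {\rm (T)} and {\rm (P)}, and on every orbit of maximal dimension in general.}

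\bigskip

For instance, (\ref{intro}) is integrable by differential operators for every $\pi$. The proof has the following steps.
\begin{itemize}
\item We express integrability as a lower bound on the dimensions of a sequence of spaces of commuting operators (Proposition \ref{criterion}). Unlike the independence of given generators, such a bound survives limits.
\item We use this to show that integrability passes to radial parts with respect to a solvable group (Theorem \ref{reduction}). This is the main step.
\item We show that $\cZ$ is integrable on the group $B$ itself, by operators which are not required to be invariant (Propositions \ref{caseR}, \ref{caseT} and \ref{caseP}). Here we use the commutative algebras of \cite{Ry,FFT,Ya}.
\end{itemize}

Several of the tools have a history. Limits of commutative subalgebras go back to Vinberg \cite{Vi}, and Talalaev obtains his integrals from an explicit limit which is stable under a Borel subgroup. The counting by valuations is borrowed from the theory of Newton-Okounkov bodies \cite{KK}, and the use of lowest coefficients from Ziglin's lemma \cite{Zi}. For classical systems, the behaviour of non-commutative integrability under reduction is studied in \cite{Zu}.

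Our statements are algebraic, and we do not discuss self-adjointness. We do not know whether the denominators can be avoided when $H$ is not unipotent, and we do not treat the orbits which have no solvable polarization. The last two subsections apply the theorem to (\ref{intro}) and to the $2$-Toda lattice.

\section{Commuting differential operators and their radial parts}

The ground field is $\C$. In this section $X$ and $Y$ are smooth irreducible affine varieties. The algebra $\cD(Y)$ of differential operators on $Y$ is a Noetherian domain, so it has a skew field of fractions $\Frac\cD(Y)$. A multiplicative map from the non-zero elements of a Noetherian domain to a group extends to a homomorphism on the non-zero fractions. This applies to the principal symbol $\sigma$, with values in $\C(T^*Y)^\times$.

\subsection{Integrable families and the growth of commuting subspaces}

\begin{definition}
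A set $\cZ\subset\cD(Y)$ is \emph{integrable} if it lies in a commutative subalgebra of $\cD(Y)$ which contains $\dim Y$ elements with algebraically independent symbols. It is \emph{rationally integrable} if it lies in a commutative subfield of $\Frac\cD(Y)$ with the same property.
\end{definition}

The symbols of commuting elements are in involution, so the number $\dim Y$ cannot be exceeded.

Let $(E_n)_{n\geqslant1}$ be a sequence of subspaces of $\cD(Y)$. We say that it
\begin{itemize}
\item is \emph{moderate} if there is a finite-dimensional subspace $V\ni1$ such that $E_n\subset V^n$ for all $n$, where $V^n$ is spanned by the products of $n$ elements of $V$;
\item has \emph{size $e$} if there is an $\varepsilon>0$ such that $\dim E_n\geqslant\varepsilon n^e$ for all $n$;
\item is \emph{$\cZ$-commutative} if the elements of $\bigcup_nE_n$ commute with each other and with $\cZ$.
\end{itemize}
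In this section $c$ denotes a positive integer independent of $n$, which we enlarge when needed.

\begin{lemma}\label{count}
Let $(E_n)$ be moderate and of size $e$. Let $K$ be a subfield of $\C(T^*Y)$ which contains $\C$ and the quotients $\sigma(b)/\sigma(a)$, for all $n$ and all non-zero $a,b\in E_n$. Then $\trdeg K\geqslant e$.
\end{lemma}

\begin{proof}
After shrinking $Y$, we have \'etale coordinates $y_1,\dots,y_d$, with partial derivatives $\partial_i$, and $\cD(Y)=\bigoplus_\alpha\cO(Y)\partial^\alpha$. Embed $Y$ in an affine space and let $O_n\subset\cO(Y)$ be the image of the polynomials of degree at most $n$, with $O_n=0$ for $n<0$. There is a $w\geqslant1$ such that $\partial_iO_n\subset O_{n+w}$ for all $i$ and $n$. The spaces $D_n:=\sum_\alpha O_{n-w|\alpha|}\partial^\alpha$ exhaust $\cD(Y)$ and satisfy $D_nD_m\subset D_{n+m}$. Hence $E_n\subset D_{cn}$, and the symbols of the elements of $E_n$ are polynomials of degree at most $cn$ on $T^*Y=Y\times\C^d$.

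Fix a point $p$ of the zero section, with the local coordinates $y_i-y_i(p)$ and $\xi_i=\sigma(\partial_i)$. Fix also a monomial order which refines the total degree. For a non-zero regular function $\varphi$ on $T^*Y$, let $v(\varphi)\in\N^{2d}$ be the exponent of the least monomial in its Taylor series at $p$. This defines a valuation of $\C(T^*Y)$. By B\'ezout's theorem, a non-zero function of degree $m$ vanishes at $p$ to order at most $m\deg(T^*Y)$. Therefore
$$S_n:=\{v(\sigma(a))\mid a\in E_n,\ a\neq0\}\subset[0,cn]^{2d}.$$
The span of the symbols of $E_n$ is graded by the degree in $\xi$ and has dimension $\dim E_n$. By Gaussian elimination, $v$ takes on each graded piece a number of values equal to its dimension. Different pieces give different values. So $S_n$ has $\dim E_n$ elements.

By hypothesis $S_n$ lies in one coset of the group $v(K^\times)$. The rank $r$ of this group is at most $\trdeg K$, because elements with linearly independent valuations are algebraically independent. The projection on $r$ suitable coordinates is injective on each coset. Hence $\dim E_n\leqslant(cn+1)^r$, and $e\leqslant r$.
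\end{proof}

\begin{proposition}\label{criterion}
A commuting set $\cZ\subset\cD(Y)$ is integrable if and only if there is a moderate $\cZ$-commutative sequence of size $\dim Y$.
\end{proposition}

\begin{proof}
Commuting operators $u_1,\dots,u_d$ with independent symbols are algebraically independent, so the spaces of polynomials of degree at most $n$ in the $u_i$ form a moderate sequence of size $d$. Conversely, given a sequence as in the statement, $\cZ$ and the $E_n$ generate a commutative algebra. We apply Lemma \ref{count} to the field generated by the symbols of its elements, and extract a transcendence basis from these generators.
\end{proof}

\subsection{Radial parts}\label{sec-radial}

Let $H$ be a connected linear algebraic group with Lie algebra $\h$, acting on $X=H\times Y$ by left translations of the first factor. Let $f$ be a character of $\h$, that is, a linear form which vanishes on $[\h,\h]$. It defines a closed invariant $1$-form $\omega_f$ on $H$, hence on $X$. Locally $\omega_f=dF$, with $F$ holomorphic. The map
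$$\tau_f(z):=e^{-F}\circ z\circ e^{F}$$
fixes the functions and sends a vector field $\eta$ to $\eta+\omega_f(\eta)$. It is thus an automorphism of $\cD(X)$, which commutes with $H$ and preserves the symbols.

If $z$ is $H$-invariant, then $\tau_f(z)$ preserves $\cO(X)^H=\cO(Y)$. Its restriction to $\cO(Y)$ is the \emph{radial part} $\Delta_f(z)\in\cD(Y)$. In other words, $\Delta_f(z)$ describes the action of $z$ on the functions which transform under $\h$ according to $f$. The map $\Delta_f$ is a homomorphism of algebras.

\subsection{The integrability of the radial parts}

\begin{theorem}\label{reduction}
Let $H$ be connected and solvable, and let $\cZ$ be an integrable set of $H$-invariant operators on $X=H\times Y$. For every character $f$ of $\h$:
\begin{enumerate}
\item[(1)] the set $\Delta_f(\cZ)$ is rationally integrable;
\item[(2)] if $H$ is unipotent, the set $\Delta_f(\cZ)$ is integrable.
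\end{enumerate}
\end{theorem}

The operators which make $\cZ$ integrable on $X$ are not assumed to be invariant, so they have no radial parts. The first of the next two lemmas lets us replace them by better ones. The second deals with the possibility that an invariant operator has a zero radial part.

\begin{lemma}\label{stable}
Under the hypotheses of Theorem \ref{reduction}, there is a moderate $\cZ$-commutative sequence of size $\dim X$ which consists of $H$-stable subspaces.
\end{lemma}

\begin{proof}
Take a sequence $E_n\subset V^n$ given by Proposition \ref{criterion}. The action of $H$ on $\cD(X)$ is locally finite and algebraic, so we may assume that $V$ is $H$-stable. For $m\geqslant1$, let
$$M_m\subset\prod_{n=1}^m\mathrm{Gr}(\dim E_n,V^n)$$
be the set of tuples of subspaces whose elements commute with each other and with $\cZ$. It is closed, non-empty and $H$-stable. By Borel's fixed point theorem, $M_m^H$ is not empty. The $M_m^H$, with the classical topology and the maps which forget the last subspace, form an inverse system of non-empty compact Hausdorff spaces. Any point of its limit is a sequence of the required kind.
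\end{proof}

Let $\cD(Y)[\theta]$ be the polynomial ring in central variables $\theta_1,\dots,\theta_k$. For $a\neq0$ in this ring, let $\lc(a)\in\cD(Y)$ be the coefficient of the lexicographically least monomial of $a$. Since $\cD(Y)$ is a domain,
\begin{equation}\label{mult}
\lc(ab)=\lc(a)\lc(b).
\end{equation}
The constant term $a(0)$ is either $0$ or $\lc(a)$.

\begin{lemma}\label{lowest}
Let $E_n\subset\cD(Y)[\theta]$ be subspaces of dimension at least $\varepsilon n^e$. Suppose that their elements have degree at most $cn$ in $\theta$ and coefficients in $V^n$, where $V\ni1$ is finite-dimensional. Then there is a moderate sequence $(\bar E_n)$ in $\cD(Y)$, of size $e-k$, such that every non-zero element of $\bar E_n$ is of the form $\lc(a)$ with $a\in E_n$.
\end{lemma}

\begin{proof}
For $\beta\in\N^k$, consider the elements of $E_n$ which contain no monomial smaller than $\theta^\beta$. Their coefficients of $\theta^\beta$ form a subspace $E_n^\beta\subset V^n$. We have $\sum_\beta\dim E_n^\beta=\dim E_n$, and at most $(cn+1)^k$ terms are non-zero. We take for $\bar E_n$ the largest of the $E_n^\beta$.
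\end{proof}

We now treat the additive group and the tori. In both cases we use that a moderate sequence in $\cD(H\times Y)=\cD(H)\otimes\cD(Y)$ satisfies
\begin{equation}\label{tensor}
E_n\subset V_1^n\otimes V_2^n
\end{equation}
for some finite-dimensional $V_1\subset\cD(H)$ and $V_2\subset\cD(Y)$ containing $1$.

\begin{proposition}\label{additive}
If $H=(\C,+)$ and $\cZ$ is as in Theorem \ref{reduction}, then $\Delta_0(\cZ)$ is integrable.
\end{proposition}

\begin{proof}
Let $t$ be the coordinate on $H$, $\theta=\partial_t$ and $\delta=[\theta,\cdot\,]$. The invariant operators form the algebra $\ker\delta=\cD(Y)[\theta]$, and $\Delta_0(z)=z(0)$. Put $d=\dim Y$ and let $(E_n)$ be given by Lemma \ref{stable}. We first construct a $\cZ$-commutative sequence $(E_n')$ of size $d+1$ in $\ker\delta$. If $\delta$ vanishes on all the $E_n$, we take $E_n'=E_n$.

Suppose that it does not. Each $E_n$ is stable under $\delta$. By (\ref{tensor}), its elements have degree at most $cn$ in $t$, so $\delta^{cn+1}E_n=0$. Hence $K_n:=E_n\cap\ker\delta$ has dimension at least $\dim E_n/(cn+1)$. Moreover, some $E_m$ contains elements $q$ and $u$ such that
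$$[\theta,q]=u\neq0,\qquad[\theta,u]=0 .$$
We put
$$E_n':=K_n+K_n\theta+\dots+K_n\theta^n .$$
This sum is direct. Indeed, suppose that $\sum_{j=0}^la_j\theta^j=0$ with $a_j\in K_n$ and $a_l\neq0$. The derivation $[\,\cdot\,,q]$ kills $u$ and the $a_j$, and sends $\theta$ to $u$. Applying it $l$ times gives $l!\,a_lu^l=0$, which is impossible in a domain. So $(E_n')$ has size $d+1$. It is $\cZ$-commutative, because $\theta$ commutes with $\cZ$ and with the $K_n$.

In both cases, (\ref{tensor}) shows that Lemma \ref{lowest} applies to $(E_n')$. It gives a moderate sequence of size $d$ in $\cD(Y)$, which is $\Delta_0(\cZ)$-commutative by (\ref{mult}). We conclude by Proposition~\ref{criterion}.
\end{proof}

\begin{proposition}\label{torus}
If $H=(\C^\times)^k$ and $\cZ$ is as in Theorem \ref{reduction}, then $\Delta_0(\cZ)$ is rationally integrable.
\end{proposition}

\begin{proof}
Let $t_i$ be the coordinates on $H$ and $\theta_i=t_i\partial_{t_i}$. The weight decomposition of $\cD(X)$ is
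$$\cD(X)=\bigoplus_{\nu\in\Z^k}t^\nu\,\cD(Y)[\theta].$$
We have $\theta_is=s(\theta_i+\nu_i)$ if $s$ has weight $\nu$, and $\Delta_0(z)=z(0)$ if $z$ has weight $0$. Put $d=\dim Y$ and let $(E_n)$ be given by Lemma \ref{stable}. Each $E_n$ is the sum of its weight spaces $E_{n,\nu}$. Let $C$ be the commutative algebra generated by $\cZ$ and the $E_n$. It is a graded domain, so its weights form a monoid $M$. Let $r$ be the dimension of the span of $M$. We number the coordinates so that the projection on the first $r$ of them is injective on this span. The image of $M$ is then a monoid which contains a basis of $\C^r$, so it is Zariski dense in $\C^r$.

By (\ref{tensor}), the weights of $E_n$ lie in $[-cn,cn]^k$. Their number is therefore at most $(2cn+1)^r$, and we can choose $\nu(n)$ such that $(E_{n,\nu(n)})$ has size $d+k-r$. We put
$$E_n':=\sum_{\beta\in\{0,\dots,n\}^r}E_{n,\nu(n)}\,\theta_1^{\beta_1}\cdots\theta_r^{\beta_r}.$$
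This sum is direct. Indeed, suppose that $\sum_\beta a_\beta\theta^\beta=0$ with $a_\beta\in C$. Multiplying on the right by a non-zero $s\in C$ of weight $\nu$, we obtain $s\sum_\beta a_\beta(\theta+\nu)^\beta=0$. Thus $\sum_\beta a_\beta(\theta+\nu)^\beta$, which is a polynomial in $\nu_1,\dots,\nu_r$, vanishes on a dense set, hence identically. Its terms of highest degree show that all the $a_\beta$ are zero. So $(E_n')$ has size $d+k$.

Let $L\subset\Frac\cD(X)$ be the subfield generated by the $\theta_i$ and by the quotients $s^{-1}s'$, where $s,s'\in C$ are non-zero and of the same weight. These generators commute, so $L$ is commutative. It contains $\cZ$, and it lies in $\Frac(\cD(Y)[\theta])$, since $s^{-1}s'=(t^{-\nu}s)^{-1}(t^{-\nu}s')$. For $s\neq0$ in $E_{n,\nu(n)}$ we have $s^{-1}E_n'\subset L$. Hence $a^{-1}b\in L$ for all non-zero $a,b$ in
$$E_n'':=t^{-\nu(n)}E_n'\subset\cD(Y)[\theta].$$

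By (\ref{mult}), $\lc$ extends to a homomorphism from $\Frac(\cD(Y)[\theta])^\times$ to $(\Frac\cD(Y))^\times$. The abelian group $\lc(L^\times)$ generates a commutative subfield $\bar L$ of $\Frac\cD(Y)$, which contains $\Delta_0(\cZ)$. By (\ref{tensor}), Lemma \ref{lowest} applies to $(E_n'')$. It gives a moderate sequence $(\bar E_n)$ of size $d$ such that $\bar a^{-1}\bar b\in\bar L$ for all non-zero $\bar a,\bar b\in\bar E_n$. By Lemma \ref{count}, the symbols of the elements of $\bar L$ generate a field of transcendence degree at least $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Replacing $\cZ$ by $\tau_f(\cZ)$, we may assume that $f=0$. We argue by induction on the dimension of the unipotent radical $U$ of $H$. If $U$ is trivial, (1) is Proposition \ref{torus} and (2) is obvious.

Otherwise, the last non-trivial term of the lower central series of $U$ is a vector group on which $H$ acts linearly. By the Lie-Kolchin theorem it contains a line $A\simeq(\C,+)$ which is normal in $H$. The principal $A$-bundle $H\to H/A$ is trivial, because $H/A$ is affine. So $X$ is isomorphic, as an $A$-variety, to $A\times\bar X$, where $\bar X=(H/A)\times Y$. Let $\bar\cZ\subset\cD(\bar X)$ be the restriction of $\cZ$ to the $A$-invariant functions. It is integrable by Proposition \ref{additive}. It is also $H/A$-invariant, and it has the same restriction to $\cO(Y)$ as $\cZ$. The induction hypothesis, applied to $H/A$ and $\bar\cZ$, gives both statements.
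\end{proof}

\section{The quantum integrability of the Toda lattices and of the $R$-matrix systems}

\subsection{Definition of the quantum Hamiltonians}\label{sec-def}

We recall the construction of \cite{Ko79,STS}, in a form which covers our three cases. Let $Q$ be a connected linear algebraic group and $B$ a closed connected subgroup. Suppose that their Lie algebras satisfy
$$\q=\fb\oplus\fk,$$
where $\fk$ is a subalgebra, and let $\chi$ be a character of $\fk$. Let $\gamma:U(\q)\to U(\fb)$ be the projection along the left ideal generated by the $y-\chi(y)$, for $y\in\fk$. It is the quantum analogue of the restriction of polynomials to the affine space $\chi+\fk^\perp\simeq\fb^*$. We view $U(\q)$ and $U(\fb)$ as the algebras of left-invariant operators on $Q$ and $B$.

A germ $\varphi$ of holomorphic function on $B$ extends uniquely to a germ $\Phi$ on $Q$ such that $y\Phi=\chi(y)\Phi$ for all $y\in\fk$. These equations are preserved by every $u$ in the centralizer $U(\q)^{\fk}$, and $u$ acts on $\varphi$ as $\gamma(u)$. They are also preserved by the right-invariant operators. This gives a homomorphism $\lambda:U(\q)\to\cD(B)$, such that for $x\in\q$
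$$(\lambda(x)\varphi)(b)=-(x'\varphi)(b)-\chi(x'')\varphi(b),\qquad\text{where }\Ad_b^{-1}x=x'+x''\in\fb\oplus\fk .$$
It follows that $\gamma$ is a homomorphism on $U(\q)^\fk$ and that
\begin{equation}\label{commute}
[\gamma(U(\q)^\fk),\lambda(U(\q))]=0\quad\text{in }\cD(B).
\end{equation}

We identify $T^*B$ with $B\times\fk^\perp$ by left translations. The action of $\q$ on $B$ by vector fields lifts to $T^*B$, with moment map $\mu(b,\xi)=-\Ad_b^*\xi$. If $u\in U(\q)$ has degree $m$ and symbol $P\in S^m(\q)$, then the symbols of order $m$ of $\lambda(u)$ and $\gamma(u)$ are respectively
\begin{equation}\label{symbols}
P\circ\mu\qquad\text{and}\qquad(b,\xi)\mapsto P(\xi).
\end{equation}

In each case below we specify a commutative subalgebra $\cA\subset U(\q)^\fk$. The algebra of \emph{quantum Hamiltonians} is
$$\cZ:=\gamma(\cA)\subset U(\fb).$$

\paragraph{Case (R).}
Let $\g$ be the Lie algebra of a connected linear algebraic group $G$, and let $R$ be an endomorphism of $\g$ such that
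$$[Rx,Ry]-R([Rx,y]+[x,Ry])=-c^2[x,y].$$
After rescaling $R$, we have $c=1$ or $c=0$. Let $\g_R$ be $\g$ with the Lie bracket $\frac12([Rx,y]+[x,Ry])$. We take $\chi=0$.
\begin{itemize}
\item If $c=1$, then $Q=G\times G$ and $\fk$ is the diagonal. The subalgebra $\fb$ is the image of $\g_R$ under the embedding $x\mapsto\frac12(Rx+x,Rx-x)$, and $\cA$ is the center of $U(\g)\otimes1$.
\item If $c=0$, then $Q=G\ltimes\g$, so that $\q=\g\oplus\epsilon\g$ with $\epsilon^2=0$, and $\fk=\g$. The subalgebra $\fb$ is the image of $\g_R$ under the embedding $x\mapsto\frac12Rx+\epsilon x$, and $\cA=S(\epsilon\g)^\g$.
\end{itemize}
We assume that $R$ is \emph{algebraic}, which means that $\fb$ is the Lie algebra of a closed connected subgroup $B$ of $Q$. This is so if $R=P_+-P_-$ comes from a splitting $\g=\g_+\oplus\g_-$ into algebraic subalgebras, since then $\fb=\g_+\times\g_-$. By (\ref{symbols}), the symbols of $\cZ$ are the homogeneous $\Ad^*$-invariant polynomials on $\g^*=\g_R^*$, that is, the classical Hamiltonians.

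\paragraph{Case (T).}
Here $Q=G$ is semisimple of adjoint type, $\q=\g$, and $\cA$ is the center of $U(\g)$. In the Kostant form, $\fb=\fc\oplus\n$ is a Borel subalgebra with Cartan subalgebra $\fc$, $\fk=\n_-$ is the opposite nilradical, and $\chi$ is arbitrary. In the symmetric form, $\g=\fk\oplus\fc\oplus\n$ is the complexified Iwasawa decomposition of a real form, $\fb=\fc\oplus\n$ and $\chi=0$.

\paragraph{Case (P).}
Let $\g=\fb_+\oplus\n_-$ be simple of rank $\ell$, with Borel subalgebra $\fb_+$ and Killing form $\langle\cdot\,|\,\cdot\rangle$. Let $P_1,\dots,P_\ell$ be homogeneous generators of its invariant polynomials, of degrees $d_i$. For $m_1,m_2\geqslant2$ we put
$$\q:=\g\otimes\C[t]/(t^{m_1})\ \times\ \g\otimes\C[t^{-1}]/(t^{-m_2}),$$
which is the Lie algebra of a product $Q$ of two jet groups. Let $\fk$ be the diagonal copy of $\g$ and $\chi=0$. Let $\fb$ consist of the pairs $(x,y)$ whose constant terms lie respectively in $\fb_+$ and $\n_-$. It is solvable and algebraic. It is a quotient of the loop algebra $\g[t,t^{-1}]$, equipped with the $R$-bracket of its triangular splitting. The space $\fb^*\simeq\fk^\perp$ consists of the Lax matrices
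\begin{equation}\label{lax}
L(t)=\sum_{j=1-m_1}^{m_2-1}L_jt^j,\qquad L_j\in\g,
\end{equation}
where the value of $L$ on $(x,y)$ is the constant term of $\langle L\,|\,x-y\rangle$.

For $\cA$ we take the Gaudin algebra with irregular singularities of Feigin, Frenkel and Toledano Laredo. Choose a coordinate $w$ on $\PP^1$ which is finite at $t=0$ and $t=\infty$. The residues at these two points identify $\q^*$ with the $\g$-valued forms $\phi(w)dw$ which have poles of order at most $m_1$ and $m_2$ there, at most a simple pole at $w=\infty$, and no other pole. By \cite[Sections 2 and 3]{FFT}, there is a commutative subalgebra $\cA\subset U(\q)^\fk$ which contains, for each $i$ and each $w$ other than the poles, an element with symbol $\phi\mapsto P_i(\phi(w))$. On $\fk^\perp$ we have $\phi(w)dw=L(t)dt/t$. Hence every coefficient of $P_i(L(t))$ is the symbol of order $d_i$ of an element of $\cZ$.

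\subsection{The quantum system associated with a coadjoint orbit}\label{sec-orbit}

Let $H\subset B$ be a closed connected solvable subgroup and $f$ a character of $\h$. A principal bundle under a connected solvable group is locally trivial in the Zariski topology. So $H\backslash B$ is covered by affine open sets $Y$ whose preimages in $B$ are isomorphic to $H\times Y$. We fix any such trivialization. The operators of $U(\fb)$ are $H$-invariant, and their radial parts define the \emph{induced representation}
$$\pi_{H,f}:=\Delta_f:U(\fb)\to\cD(Y).$$

Let $\Omega$ be the coadjoint orbit of $\xi\in\fb^*$. A \emph{polarization} at $\xi$ is a subalgebra $\h$ which is a maximal isotropic subspace for $\xi([\cdot\,,\cdot])$. It is algebraic, because its algebraic hull has the same derived algebra and is therefore isotropic too. A solvable polarization exists for every $\xi$ if $\fb$ is solvable, and for every $\fb$ if $\Omega$ has maximal dimension \cite[1.12.10 and 1.12.16]{Di}. Given one, we have $\dim Y=\frac12\dim\Omega$. Following the orbit method, the \emph{quantum system on $\Omega$} is $\pi_{H,f}(\cZ)$, where $f=\xi|_\h$. The usual correction by half-densities only adds a character to $f$, so it is also covered below.

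\subsection{The integrability of the quantum systems}

\begin{theorem}\label{main}
In each of the cases {\rm (R)}, {\rm (T)} and {\rm (P)}, let $H\subset B$ be a closed connected solvable subgroup and $f$ a character of $\h$. Then $\pi_{H,f}(\cZ)$ is rationally integrable, and it is integrable if $H$ is unipotent.
\end{theorem}

\begin{proof}
By Theorem \ref{reduction}, applied to the open subset $H\times Y$ of $B$, it suffices to show that $\cZ$ is integrable in $\cD(B)$. This is done for the three cases in Propositions \ref{caseR}, \ref{caseT} and \ref{caseP}.
\end{proof}

Together with Section \ref{sec-orbit}, this gives the theorem of the introduction. In view of (\ref{commute}), we may complete $\cZ$ in $\cD(B)$ by the image under $\lambda$ of any commutative subalgebra of $U(\q)$. We denote by $\ind\q$ the minimal codimension of a coadjoint orbit in $\q^*$.

\begin{lemma}\label{yak}
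For every algebraic Lie algebra $\q$, there are $s(\q):=\frac12(\dim\q+\ind\q)$ commuting elements of $U(\q)$ with algebraically independent symbols.
\end{lemma}

\begin{proof}
By Yakimova's theorem \cite{Ya}, $U(\q)$ contains $s(\q)$ commuting elements which are algebraically independent. We apply Lemma \ref{count}, in $\cD(Q)$, to the spaces of polynomials of degree at most $n$ in these elements.
\end{proof}

\subsubsection{The $R$-matrix systems}

\begin{proposition}\label{caseR}
In the case {\rm (R)}, $\cZ$ is integrable in $\cD(B)$.
\end{proposition}

\begin{proof}
If $c=0$, the map $B\to Q/G=\g$ is \'etale, and $\lambda(\epsilon\g)$ consists of the pull-backs of the constant vector fields. They commute with each other and with $\cZ$, and $\dim B$ of them have independent symbols.

Let $c=1$. The map $B\to G$, $(g_+,g_-)\mapsto g_+g_-^{-1}$, is \'etale. The algebras $\lambda(U(\g)\otimes1)$ and $\lambda(1\otimes U(\g))$ are the pull-backs of the right-invariant and left-invariant operators on $G$. Let $u_1,\dots,u_s\in U(\g)$, with $s=s(\g)$, be given by Lemma \ref{yak}. The operators $\lambda(u_i\otimes1)$ and $\lambda(1\otimes u_j)$ commute with each other and with $\cZ$.

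At a generic point of $T^*G$, let $W$ and $W'$ be the tangent spaces to the orbits of the left and right translations. They are symplectic orthogonals of each other, and $\dim(W\cap W')=\ind\g$. The Hamiltonian vector fields of the symbols of the first family span a subspace of dimension $s$ of $W$. Those of the second family span a subspace of dimension $s$ of $W'$. Hence at least $2s-\ind\g=\dim B$ of the symbols are independent.
\end{proof}

\subsubsection{The open Toda lattices}

We identify $\g^*$ with $\g$ and fix a regular semisimple element $a$. The Mishchenko-Fomenko algebra $\cF_a\subset S(\g)$ is generated by the coefficients in $z$ of $P(x+za)$, where $P$ runs over the homogeneous invariant polynomials. We use two known results. First, $\cF_a$ is the associated graded algebra of a commutative subalgebra of $U(\g)$ \cite{Ry,FFT}. Second, the restriction of $\cF_a$ to any semisimple orbit $\Omega$ has transcendence degree $\frac12\dim\Omega$ \cite[Theorem 2.4]{PY}.

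\begin{proposition}\label{caseT}
In the case {\rm (T)}, $\cZ$ is integrable in $\cD(B)$.
\end{proposition}

\begin{proof}
By the first result, (\ref{commute}) and (\ref{symbols}), it suffices to show that $\trdeg\mu^*\cF_a\geqslant\dim B$. The kernel of $\mu^*$ is a Poisson ideal of $S(\g)$, so the closure of the image of $\mu$ is $G$-stable. Since $\fc\subset\fk^\perp$, it contains the closure $M$ of $G\cdot\fc$.

Let $x$ be a generic point of $M$. It is semisimple and its orbit has dimension $2\dim\n$. By the second result, the differentials of $\cF_a$ have rank $\dim\n$ on the tangent space to this orbit. The differentials of the invariant polynomials, which belong to $\cF_a$, vanish on this tangent space. They have rank $\dim\fc$ on $T_xM$, because the invariant polynomials define a finite map on $\fc$. So the restriction of $\cF_a$ to $M$ has transcendence degree at least $\dim\n+\dim\fc=\dim B$.
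\end{proof}

\subsubsection{The periodic Toda lattices}

\begin{proposition}\label{caseP}
In the case {\rm (P)}, $\cZ$ is integrable in $\cD(B)$.
\end{proposition}

\begin{proof}
Put $k=m_1+m_2-2$, so that $\dim B=(k+1)\dim\g$ and $\dim\q=(k+2)\dim\g$. As in \cite{BA}, we test independence with the help of the elements $e$ and $h$ of a principal $\mathfrak{sl}_2$-triple. Let $L^0(t):=t^{1-m_1}e+t^{m_2-1}h$.

We view (\ref{lax}) as a section of $\g\otimes\cO(k)$ over $\PP^1$, and $P_i(L)$ as a section of $\cO(kd_i)$. Every non-zero linear combination of $e$ and $h$ is regular, so $L^0$ is regular at every point of $\PP^1$. At a regular element $x$, the differentials of the $P_i$ are independent \cite[Theorem 9]{Ko63}, and their common kernel is $[\g,x]$. We thus have an exact sequence of vector bundles
$$\g\otimes\cO\ \xrightarrow{\ \ad L^0\ }\ \g\otimes\cO(k)\ \xrightarrow{\ (dP_i)\ }\ \bigoplus_{i=1}^\ell\cO(kd_i)\ \longrightarrow\ 0 .$$
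The image of the first map is a quotient of a trivial bundle on $\PP^1$, so its $H^1$ vanishes. The second map is therefore surjective on global sections. This means that the coefficients of the $P_i(L(t))$ have independent differentials at $L^0$. Their number is
$$r:=\sum_{i=1}^\ell(kd_i+1)=\frac k2(\dim\g+\ell)+\ell .$$

The stabilizer in $\q$ of the point $(1,L^0)$ of $T^*B$ consists of the elements of $\fk\simeq\g$ which commute with $e$ and $h$. It is zero, so $\mu$ is a submersion at this point, and $\mu$ is dominant. At a generic point of $T^*B$, let $W\simeq\q$ be the space spanned by the vector fields of $\q$, and $W^\perp$ its symplectic orthogonal. Then $\dim(W\cap W^\perp)=\ind\q$.

Let $u_1,\dots,u_{s(\q)}$ be given by Lemma \ref{yak}. The Hamiltonian vector fields of the symbols of the $\lambda(u_j)$ span a subspace of dimension $s(\q)$ of $W$. By (\ref{commute}), those of the coefficients of the $P_i(L(t))$ span a subspace of dimension $r$ of $W^\perp$. So the commutative algebra generated by $\cZ$ and the $\lambda(u_j)$ has at least
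$$r+s(\q)-\ind\q=r+\tfrac12(\dim\q-\ind\q)$$
independent symbols. Finally, on $\g\otimes\C[t]/(t^m)$, the linear form which pairs the coefficient of $t^{m-1}$ with $h$ has a stabilizer of dimension $m\ell$. Hence $\ind\q\leqslant(k+2)\ell$, and the above number is at least
$$\frac k2(\dim\g+\ell)+\ell+\frac{k+2}2(\dim\g-\ell)=(k+1)\dim\g ,$$
which is $\dim B$.
\end{proof}

\subsection{The Schr\"odinger operators of Toda type}

Let $G_0=NAK$ be an Iwasawa decomposition of a connected real semisimple group with finite center. We identify $NA$ with the symmetric space $G_0/K$, which gives a scalar product on its Lie algebra. Let $\Delta_\fa$ be the Laplacian of the Lie algebra $\fa$ of $A$. Let $(X_j)$ be an orthonormal basis of the Lie algebra of $N$, made of root vectors for restricted roots $\alpha_j$.

By Kirillov's theorem, every irreducible unitary representation $\pi$ of $N$ is induced from a character of a closed connected subgroup $U$. Malcev coordinates give a polynomial isomorphism $N\simeq U\times\R^k$, and the $\pi(X_j)$ become differential operators with polynomial coefficients on $\R^k$.

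\begin{corollary}
For every such $\pi$, the operator
$$\mathbf{H}_\pi=-\Delta_\fa-\sum_je^{2\alpha_j(q)}\pi(X_j)^2,\qquad(q,x)\in\fa\times\R^k,$$
belongs to a commutative algebra of differential operators which has $\dim\fa+k$ algebraically independent principal symbols. The coefficients of these operators are polynomials in $x$ and in the $e^{\pm\alpha_j(q)}$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{main} to the symmetric form of the case (T). We take for $H$ the complexification of $U$, which is unipotent, and for $Y$ the whole quotient $H\backslash B$. It is the product of $\C^k$ and of a torus whose characters are generated by the $e^{\alpha_j}$. The image of the quadratic Casimir element under $\gamma$ is the Laplace-Beltrami operator of $G_0/K$. In the coordinates $n\exp(q)$, it is
$$e^{\rho}\circ\Big(\Delta_\fa-|\rho|^2+\sum_je^{2\alpha_j(q)}X_j^2\Big)\circ e^{-\rho},$$
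where $\rho=\frac12\sum_j\alpha_j$ and the $X_j$ are left-invariant vector fields on $N$. Its radial part is obtained by replacing $X_j$ by $\pi(X_j)$. The conjugation by $e^\rho$ is an automorphism of $\cD(Y)$ which preserves the symbols, and the result follows.
\end{proof}

For $G_0=SL_n(\R)$, with the metric given by the trace form, the $X_j$ are the $\sqrt2E_{ij}$, and we obtain the operator (\ref{intro}).

\subsection{The relation with the $2$-Toda lattice}

Let $\g=\fb_+\oplus\n_-$ be simple. The $2$-Toda lattice of \cite{BA} is defined by the $R$-matrix of the splitting of $\g\times\g$ into the diagonal and $\n_-\times\fb_+$. It belongs to the case (R), with $\fb\simeq\g\times\n_-\times\fb_+$. Its coadjoint orbits are the products $\Omega_1\times\Omega_2\times\Omega_3$ of coadjoint orbits of these three Lie algebras. In the phase space studied in \cite{BA}, $\Omega_2$ is a point and $\Omega_3$ is an orbit of the usual Toda lattice. Since a product of solvable polarizations is a solvable polarization, Theorem \ref{main} gives the following statement.

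\begin{corollary}
The quantum $2$-Toda lattice is rationally integrable on $\Omega_1\times\Omega_2\times\Omega_3$ for every regular orbit $\Omega_1\subset\g^*$ and for arbitrary orbits $\Omega_2\subset\n_-^*$ and $\Omega_3\subset\fb_+^*$.
\end{corollary}

\end{document}
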